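# Sharp Gaussian estimates for Schrödinger heat kernels with potentials of arbitrary sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdan, Dziubański and Szczypkowski characterized the potentials $V\le0$ for which the heat kernel of $\Delta+V$ is comparable with the Gauss–Weierstrass kernel. We remove the sign restriction. For $V\ge0$, comparability holds if and only if their integral test is finite and $V\le\beta(-\Delta)$ as forms for some $\beta<1$. This follows from a pointwise reverse Jensen inequality for Brownian bridges, with an explicit constant. For an arbitrary locally integrable $V$, comparability almost everywhere holds if and only if the equations $\Delta u+Vu=|w|^2u$ have solutions uniformly comparable with $e^{w\cdot x}$.

## 1. Introduction

### Setting

Let $d\ge1$, let $g(t,x,y)=(4\pi t)^{-d/2}e^{-|x-y|^2/4t}$, and let $V\in L^1_{\rm loc}(\mathbb R^d)$ be real and Borel. Let $(X_s)_{0\le s\le t}$ be the bridge from $x$ to $y$ of the Brownian motion with transition density $g$. If $V$ is bounded above, the heat kernel of $\Delta+V$ is
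$$G_V(t,x,y)=g(t,x,y)\,\mathbb E\exp\int_0^tV(X_s)\,ds .$$
In general $G_V=\sup_nG_{V\wedge n}\in[0,\infty]$. For $V\geq 0$ this is the sum of the perturbation series. The kernel $G_V$ is symmetric and is increasing in $V$. Put
$$S(V,t,x,y)=\mathbb E\int_0^t|V(X_s)|\,ds=\int_0^t\!\!\int\frac{g(s,x,z)g(t-s,z,y)}{g(t,x,y)}|V(z)|\,dz\,ds .$$
For $T\in(0,\infty]$, let $\|S(V)\|_T$ be its supremum over $0<t<T$ and $x,y\in\mathbb R^d$. If $S(V^-)<\infty$ at $(t,x,y)$, Jensen's inequality gives at that point
$$G_V/g\ge \exp\big(S(V^+)-S(V^-)\big).\tag{1}$$

We study the *sharp Gaussian estimates*
$$c_1\,g(t,x,y)\le G_V(t,x,y)\le c_2\,g(t,x,y),\qquad 0<t<T,\quad x,y\in\mathbb R^d,\tag{SG$_T$}$$
with $0<c_1\le c_2<\infty$. They imply the *plain* upper estimate: for some $C,\kappa\ge1$,
$$G_V(t,x,y)\le C\,g(\kappa t,x,y),\qquad 0<t<T,\quad x,y\in\mathbb R^d.\tag{P$_T$}$$

### Previous results

For $V\le0$, the estimates (SG$_T$) are equivalent to $\|S(V)\|_T<\infty$; see Zhang [Z], Milman and Semenov [MS], and [BDS]. The main theorem of Bogdan, Dziubański and Szczypkowski [BDS, Theorem 1.4] says that, for $d\ge3$, $\|S(V)\|_\infty$ is comparable with
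$$\|K(V)\|_\infty=\sup_{x,y}\int|V(x+z)|\,\frac{e^{-(|z||y|-z\cdot y)/2}}{|z|^{d-2}}\,(1+|z||y|)^{(d-3)/2}\,dz .$$
This gives an explicit characterization of (SG$_\infty$) for $V\le0$. Jakubowski and Szczypkowski [JS, Theorem 5] found a similar explicit quantity comparable with $\|S(V)\|_T$ for $T<\infty$ and all $d$.

For potentials taking positive values, [BDS] describes a characterization as "intrinsically difficult". For $V\ge 0$, finiteness of $\|S(V)\|_T$ is necessary. The general sufficient conditions of [LS, Z, MS, BDS, JS] require a supremum of this type to be *small* for $V^+$. For instance, for $T=\infty$ they require $\|S(V^+)\|_\infty<1$, or $\|\Delta^{-1}V^+\|_\infty<1$ when $d=3$.

Ganguly and Pinchover [GP] obtain comparability for subcritical operators satisfying a doubling condition, when $V$ has compact support or is suitably small at infinity. For stability of non-sharp estimates under Green-tightness assumptions, see [KKK].

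For *Green functions*, Frazier, Nazarov and Verbitsky [FNV] proved two-sided exponential bounds for $V\ge0$ with form bound less than one. Their theorem suggested Theorem 1 below. Their proof needs a symmetric quasi-metric kernel, which the space-time heat kernel is not.

### New results

Let $\beta(V)$ be the least $\beta\in[0,\infty]$ such that
$$\int V\varphi^2\,dx\le\beta\int|\nabla\varphi|^2\,dx\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^d).$$

**Theorem 1 (pointwise estimates).** *The following hold at every $(t,x,y)$.*

*(a) If $\beta(V)\le\beta<1$ and $\Lambda=(1-\sqrt\beta)^{-(d+2)/2}$, then $G_V\le g\,e^{\Lambda S(V^+)}$. In particular, for $V\ge0$,*
$$g\,e^{S(V)}\le G_V\le g\,e^{\Lambda S(V)}.$$

*(b) If $V\le0$ and $\beta(-V)\le\beta<\infty$, then*
$$g\,e^{-S(V)}\le G_V\le g\,e^{-S(V)/(1+(d+1)\beta)}.$$

Boundedness of $S(V)$ is not assumed, so subcritical Hardy potentials are included. The constants in the exponents tend to $1$ as $\beta\to0$.

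**Theorem 2 (explicit characterization).** *Let $T\in(0,\infty]$. Suppose that at least one of $\|S(V^+)\|_T$ and $\|S(V^-)\|_T$ is finite, which is automatic if $V$ has constant sign. The following are equivalent.*

*(i) (SG$_T$) holds.*

*(ii) $\|S(V)\|_T<\infty$ and (P$_T$) holds.*

*(iii) $\|S(V)\|_T<\infty$ and $\beta(V-\omega)<1$ for some constant $\omega\ge0$, where $\omega=0$ is required if $T=\infty$.*

Combining this with [BDS, Theorem 1.4], for $d\ge3$ and $V$ of either constant sign,
$$\boxed{\ (\mathrm{SG}_\infty)\iff \|K(V)\|_\infty<\infty\ \text{ and }\ \beta(V)<1.\ }$$
For $V\le0$ we have $\beta(V)=0$, and this is the characterization in [BDS]. For nonzero $V\ge0$ with $\|K(V)\|_\infty<\infty$, the potential $\theta V$ satisfies (SG$_\infty$) exactly when $\theta<1/\beta(V)$. In particular, Theorem 1(a) fails at $\beta=1$ for every finite $\Lambda$.

When both parts of $V$ are large, cancellations matter, and neither condition in (iii) is necessary (Example 2). The next theorem covers all potentials.

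**Theorem 3 (arbitrary potentials).** *For every $d\ge1$ and every real $V\in L^1_{\rm loc}(\mathbb R^d)$, the following are equivalent.*

*(A) There is $c\ge1$ such that, for every $t>0$, $c^{-1}g\le G_V\le c\,g$ for almost all $(x,y)$.*

*(B) There is $c\ge1$ such that, for every $w\in\mathbb R^d$, the equation $\Delta u+Vu=|w|^2u$ has a distributional solution $u_w$ with $c^{-1}e^{w\cdot x}\le u_w(x)\le c\,e^{w\cdot x}$.*

*Each constant can be chosen to depend only on the other and on $d$.*

If $G_V$ is continuous, for example if $V$ is in the Kato class, then (A) is exactly (SG$_\infty$).

We use the following standard fact [Si].

**(F)** If $V\in L^1_{\rm loc}$ is bounded above, the form $Q_V(\varphi)=\int(|\nabla\varphi|^2-V\varphi^2)\,dx$ is closed on $H^1\cap L^2(V^-dx)$ and has $C_c^\infty$ as a core. If $H_V$ is its self-adjoint operator, then $G_V(t,\cdot,\cdot)$ is the kernel of $e^{-tH_V}$.

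## 2. Proof of Theorem 1

After rescaling and a change of time, every Brownian bridge is the same stationary Ornstein–Uhlenbeck process. The form bound is invariant under this rescaling. Theorem 1 therefore reduces to an eigenvalue estimate in Gauss space.

Let $\gamma$ denote both the standard Gaussian measure on $\mathbb R^d$ and its density. Put $\mathcal E(f)=\int|\nabla f|^2d\gamma$. For $W$ continuous and bounded above, define
$$\lambda(W)=\sup\Big\{\int Wf^2d\gamma-\mathcal E(f)\Big\},$$
where the supremum is over compactly supported Lipschitz $f\ge0$ with $\int f^2d\gamma=1$. This is the top of the spectrum of $L+W$ in $L^2(\gamma)$, where $L=\Delta-\xi\cdot\nabla$.

For bounded Lipschitz $F$, integration by parts gives
$$D(F):=\int|\nabla(F\gamma^{1/2})|^2d\xi=\mathcal E(F)+\int\Big(\frac d2-\frac{|\xi|^2}4\Big)F^2d\gamma.\tag{2}$$

**Lemma 4.** *If $F$ is Lipschitz with compact support and $p=\gamma(F\ne0)$, then*
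$$\mathcal E(F)\ge(1-p^{2/d})\,D(F).$$

*Proof.* Normalize $\int F^2d\gamma=1$. Put $\varphi=F\gamma^{1/2}$, $D=D(F)$ and $z=d^{-1}\int|\xi|^2\varphi^2d\xi$. The Euclidean logarithmic Sobolev inequality [W] states that, for $\|\varphi\|_2=1$,
$$\int\varphi^2\log\varphi^2\,d\xi\le\frac d2\log\Big(\frac{2}{\pi ed}\int|\nabla\varphi|^2d\xi\Big).$$
We have $\log F^2=\log\varphi^2+\frac d2\log2\pi+\frac12|\xi|^2$. Using Jensen's inequality for the first step,
$$\log\frac1p\le\int F^2\log F^2\,d\gamma\le\frac d2\log\frac{4D}{ed}+\frac{dz}2 .$$
Equivalently, $\frac d4e^{1-z}\le p^{2/d}D$. By (2),
$$D-\mathcal E(F)=\frac d4(2-z)\le\frac d4e^{1-z}\le p^{2/d}D.\qquad\square$$

**Lemma 5.** *Let $W$ be continuous and bounded above.*

*(a) If $\beta(W)\le\beta<1$, then $\lambda(W)\le\Lambda\int W^+d\gamma$.*

*(b) If $W\le0$ and $\beta(-W)\le\beta<\infty$, then $\lambda(W)\le-(1+(d+1)\beta)^{-1}\int|W|\,d\gamma$.*

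*Proof.* Let $f$ be as in the definition of $\lambda(W)$.

(a) By continuity in $\beta$ we may assume $\beta>0$. Set
$$\theta=\sqrt\beta,\qquad a=(1-\theta)^{-d/4},\qquad F=\min\{f,\ \theta^{-1/2}(f-a)^+\}.$$
Chebyshev's inequality gives $\gamma(F\neq0)\le a^{-2}=(1-\theta)^{d/2}$. Hence $\mathcal E(F)\ge\theta D(F)$ by Lemma 4. Also $|\nabla F|^2\le|\nabla f|^2/\theta$ almost everywhere. Applying the form bound to $F\gamma^{1/2}$, we get
$$\int WF^2d\gamma\le\theta^2D(F)\le\theta\,\mathcal E(F)\le\mathcal E(f).$$
Since $f\le a+(f-a)^+$, we have
$$f^2\le \frac{a^2}{1-\theta}+\frac{((f-a)^+)^2}{\theta}.$$
Thus $0\le f^2-F^2\le a^2/(1-\theta)=\Lambda$, and
$$\int Wf^2d\gamma-\mathcal E(f)\le\int W(f^2-F^2)\,d\gamma\le\Lambda\int W^+d\gamma .$$

(b) Let $m=\int f\,d\gamma\in[0,1]$. The Gaussian Poincaré inequality gives
$$\int(1-f)^2d\gamma=2(1-m)\le2(1-m^2)\le2\mathcal E(f).$$
The form bound for $|W|$ extends to $H^1$ by Fatou's lemma. By (2),
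$$\int|W|(1-f)^2d\gamma\le\beta D(1-f)\le(d+1)\beta\,\mathcal E(f).$$
The triangle inequality in $L^2(|W|d\gamma)$ and the Cauchy–Schwarz inequality now give
$$\int|W|\,d\gamma\le\big(1+(d+1)\beta\big)\Big(\int|W|f^2d\gamma+\mathcal E(f)\Big).\qquad\square$$

Fix $t,x,y$. For $0<s<t$ put
$$m_s=x+\frac st(y-x),\qquad r_s^2=\frac{2s(t-s)}t,\qquad W_s(\xi)=r_s^2\,V(m_s+r_s\xi).$$
The next lemma is the usual spectral bound for Feynman–Kac functionals of a stationary reversible process (compare [KL, Appendix 1]), written for the bridge.

**Lemma 6.** *Let $V$ be continuous and bounded above, and let $I\subset(0,t)$ be a compact interval. If $\ell$ is continuous and $\lambda(W_s)\le r_s^2\ell(s)$ on $I$, then*
$$\mathbb E\exp\int_IV(X_s)\,ds\le\exp\int_I\ell(s)\,ds .$$

*Proof.* Let $(Y_\tau)_{\tau\in\mathbb R}$ be the stationary process with generator $L$. Its coordinates are independent centred Gaussian processes with covariance $e^{-|\tau-\tau'|}$. Put $\tau(s)=\frac12\log\frac s{t-s}$, so that $ds=r_s^2\,d\tau$. For $s\le s'$,
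$$r_sr_{s'}e^{-(\tau(s')-\tau(s))}=\frac{2s(t-s')}t,$$
which is the covariance of each coordinate of the bridge. We may therefore take $X_s=m_s+r_sY_{\tau(s)}$. Then
$$\int_IV(X_s)\,ds=\int_{\tau(I)}W_{s(\tau)}(Y_\tau)\,d\tau .$$

Divide $\tau(I)$ into $N$ intervals of length $h$, with left endpoints $\tau(s_1),\dots,\tau(s_N)$. On the $j$th interval replace $W_{s(\tau)}$ by $W_{s_j}$, and call the resulting integral $A_N$. By the Markov property and the Feynman–Kac formula,
$$\mathbb Ee^{A_N}=\big\langle1,e^{h(L+W_{s_1})}\cdots e^{h(L+W_{s_N})}1\big\rangle_{L^2(\gamma)}\le\exp\Big(h\sum_jr_{s_j}^2\ell(s_j)\Big).$$
As $N\to\infty$, the exponent on the right tends to $\int_I\ell\,ds$. By continuity, $A_N\to\int_IV(X_s)\,ds$ pathwise. Fatou's lemma finishes the proof. $\square$

*Proof of Theorem 1.* The lower bounds follow from (1).

For the upper bound in (a), we may replace $V$ by $V\wedge n$, so assume $V\le n$. Let $V_\varepsilon$ be the convolution of $V$ with a standard nonnegative mollifier. It is continuous and bounded above by $n$. It is an average of translates of $V$, so $\beta(V_\varepsilon)\le\beta$.

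By scaling and translation, the functions $W_s$ built from $V_\varepsilon$ satisfy $\beta(W_s)\le\beta$. Lemma 5(a) gives
$$\lambda(W_s)\le\Lambda\int W_s^+d\gamma=r_s^2\,\Lambda\,\mathbb E(V_\varepsilon)^+(X_s).$$
The last expectation is continuous in $s$. By Lemma 6,
$$\mathbb E\exp\int_IV_\varepsilon(X_s)\,ds\le\exp\Big(\Lambda\,\mathbb E\int_I(V_\varepsilon)^+(X_s)\,ds\Big).\tag{3}$$

The densities of $X_s$, $s\in I$, are uniformly bounded, and $V_\varepsilon\to V$ in $L^1_{\rm loc}$. Since each path is bounded, $\int_I|V_\varepsilon-V|(X_s)\,ds\to0$ in probability. Bounded convergence gives (3) with $V$ in place of $V_\varepsilon$. Letting $I\uparrow(0,t)$ and using bounded convergence again proves (a).

In (b), testing the form bound with translates of a fixed function shows that $V$ is uniformly locally integrable. Hence $V_\varepsilon$ is bounded and continuous, and $\beta(-V_\varepsilon)\le\beta$. Apply Lemmas 5(b) and 6 with
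$$\ell(s)=-\frac{\mathbb E|V_\varepsilon(X_s)|}{1+(d+1)\beta}.$$
Pass to the limit as before, using Fatou's lemma for $\mathbb E\int_I|V_\varepsilon(X_s)|\,ds$. $\square$

## 3. Proof of Theorem 2

**(iii) ⇒ (i).** We have $G_V=e^{\omega t}G_{V-\omega}$ and $(V-\omega)^+\le V^+$. By (1) and Theorem 1(a), for $t<T$,
$$e^{-\|S(V^-)\|_T}\le G_V/g\le e^{\omega t+\Lambda\|S(V^+)\|_T}.$$

**(i) ⇒ (ii).** Only the finiteness of $\|S(V)\|_T$ needs proof. If $\|S(V^-)\|_T<\infty$, then (1) gives $S(V^+)\le\log c_2+\|S(V^-)\|_T$ for $t<T$.

Suppose instead that $\|S(V^+)\|_T<\infty$, and let $t<T$. Almost surely $A_s=\int_0^sV(X_r)\,dr\in[-\infty,\infty)$ is well defined, and
$$\int_0^te^{A_s}V^-(X_s)\,ds\le1+\int_0^te^{A_s}V^+(X_s)\,ds .\tag{4}$$
Indeed, $e^{A_s}-1=\int_0^se^{A_r}V(X_r)\,dr$ as long as $A_s>-\infty$, and afterwards the integrands vanish. By the Markov property,
$$\mathbb E[e^{A_s}\mid X_s]=(G_V/g)(s,x,X_s)\in[c_1,c_2].$$
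Taking expectations in (4) gives $c_1S(V^-)\le1+c_2S(V^+)$.

**(ii) ⇒ (iii).** We have
$$\int S(V,t,x,y)g(t,x,y)\,dy=\int_0^t\!\!\int g(s,x,z)|V(z)|\,dz\,ds,$$
and $\|S(V)\|_{2T}\le2\|S(V)\|_T$ by [BDS, Corollary 2.3]. Hence (P$_T$) implies
$$N:=\sup_x\int_0^T\!\!\int G_V(s,x,z)|V(z)|\,dz\,ds\le C\|S(V)\|_{\kappa T}<\infty .$$

Put $\varepsilon=1/(2N+1)$, and write $G_s$ for the operator with kernel $G_V(s,\cdot,\cdot)$. Expand $\exp(\varepsilon\int|V(X_s)|\,ds)$ in a power series and use the Markov property. For $t<T$ this gives
$$\int G_{V+\varepsilon|V|}(t,x,y)\,dy=\sum_{k\ge0}\varepsilon^k\int_{\substack{s_i>0\\ \sum s_i<t}}G_{s_1}|V|\cdots G_{s_k}|V|\,G_{t-\sum s_i}1(x)\,ds\le C\sum_{k\ge0}(\varepsilon N)^k\le2C .$$

Let $U_n=((1+\varepsilon)V)\wedge n$, so that $U_n\le V+\varepsilon|V|$. By (F), symmetry and Schur's test, $\|e^{-tH_{U_n}}\|_{2\to2}\le2C$ for all $t<T$. The spectral theorem gives $H_{U_n}\ge-\omega$, where $\omega=T^{-1}\log(2C)$. This is $0$ if $T=\infty$. Letting $n\to\infty$, we obtain
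$$(1+\varepsilon)\int V\varphi^2\le\int|\nabla\varphi|^2+\omega\int\varphi^2,\qquad\varphi\in C_c^\infty .$$
Thus $\beta(V-\omega)\le1/(1+\varepsilon)<1$. $\square$

**Corollary 7.** *Let $V\ge0$. Then (P$_T$) implies (SG$_T$) if $d=3$ and $T=\infty$, and also if $d\le2$ and $T<\infty$.*

*Proof.* By Jensen's inequality, (P$_T$) gives $\sup_x\int_0^T\!\int g(s,x,z)V(z)\,dz\,ds\le\log C$. In the stated cases this supremum is comparable with $\|S(V)\|_T$, by [BDS, (7) and (8)] and [JS, Theorem 4]. Now apply Theorem 2. $\square$

The case $d=1$ of this corollary is already in [JS].

## 4. Proof of Theorem 3

We continue to write $G_t$ for the operator with kernel $G_V(t,\cdot,\cdot)$.

### (A) ⇒ (B)

Let $e_w(x)=e^{w\cdot x}$ and $U(t)=e^{-t|w|^2}G_te_w$. By (A), $c^{-1}e_w\le U(t)\le c\,e_w$ almost everywhere. For $\varphi\in C_c^\infty$,
$$\int(U(t)-e_w)\varphi\,dx=\int_0^t\!\!\int U(s)\,(\Delta+V-|w|^2)\varphi\,dx\,ds .\tag{5}$$
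For bounded potentials, (5) follows from Duhamel's formula. In general, apply it to $(V\wedge n)\vee(-k)$, let $k\to\infty$, and then let $n\to\infty$. Dominated convergence applies because $V\varphi\in L^1$, and the corresponding functions $U(s)$ are bounded by $e^{ns}e_w$ in the first limit and by $c\,e_w$ in the second.

The functions $e_w^{-1}t^{-1}\int_0^tU(s)\,ds$ take values in $[c^{-1},c]$. Let $h$ be a weak-$*$ limit point in $L^\infty$ as $t\to\infty$. Dividing (5) by $t$ and passing to the limit shows that $u_w=he_w$ satisfies (B).

### (B) ⇒ (A)

The proof combines a ground state transform with exponential tilting in the manner of Davies [D], Nash's argument [N], and a logarithmic estimate in the style of Moser [M]. All constants below depend only on $c$ and $d$. In particular, they are independent of $w$.

**Step 1: the ground state transform.** Fix $w$ and write $u=u_w$. Then $u\in L^\infty_{\rm loc}$ and $\Delta u\in L^1_{\rm loc}$. For mollifications $u_\varepsilon$ and a smooth cutoff $\eta\ge0$, the quantity
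$$\int\eta|\nabla u_\varepsilon|^2=\frac12\int u_\varepsilon^2\Delta\eta-\int\eta u_\varepsilon\Delta u_\varepsilon$$
stays bounded. Hence $u\in H^1_{\rm loc}$.

Let $\mathcal D$ be the space of bounded, compactly supported $H^1$ functions. Multiplication by $u$ is a bijection of $\mathcal D$. By mollification,
$$\int\nabla u\cdot\nabla\psi=\int(V-|w|^2)u\psi\qquad\text{for all }\psi\in\mathcal D.$$
Taking $\psi=uf^2$ gives
$$Q_V(uf)+|w|^2\|uf\|_2^2=\int|\nabla f|^2u^2dx=:\mathcal E_w(f),\qquad f\in\mathcal D.\tag{6}$$

Since $u$ is comparable with $e_w$, the form $\mathcal E_w$ is closable in $L^2(u^2dx)$. Its closure is a regular, strongly local Dirichlet form with domain $\{f\in H^1_{\rm loc}:f,|\nabla f|\in L^2(u^2dx)\}$. The case $w=0$ of (6) shows that $Q_V|_{\mathcal D}$ is nonnegative and closable. Let $H$ be the operator of its closure.

We claim that $G_t=e^{-tH}$. The inequality $\int V^+\varphi^2\le\int(|\nabla\varphi|^2+V^-\varphi^2)$ extends by density from $\mathcal D$ to $\mathcal Q=H^1\cap L^2(V^-dx)$. Thus $Q_V|_{\mathcal Q}$ is closable and has the same closure as $Q_V|_{\mathcal D}$. On $\mathcal Q$, the closed nonnegative forms $Q_{V\wedge n}$ decrease to $Q_V$. For decreasing nonnegative forms with a closable limit, the operators converge in the strong resolvent sense to the operator of the closure [K, Theorem VIII.3.11]. The claim follows from (F) and monotone convergence.

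By (6), therefore,
$$P_tf=e^{-t|w|^2}u_w^{-1}G_t(u_wf)$$
is the symmetric sub-Markov semigroup of $\mathcal E_w$ on $L^2(u_w^2dx)$. The intrinsic metric of $\mathcal E_w$ is Euclidean, and the volume $v(r)$ of balls for $u_w^2dx$ grows at most exponentially. The criterion $\int^\infty r\,dr/\log v(r)=\infty$ for conservativeness [St, Theorem 4] gives $P_t1=1$. Hence, for every $w$ and $t$,
$$G_tu_w=e^{t|w|^2}u_w\quad\text{a.e.}\tag{7}$$

Define $P_t^*$ in the same way with $-w$ in place of $w$. Put $d\nu=u_wu_{-w}\,dx$, so that $c^{-2}dx\le d\nu\le c^2dx$. The Markov semigroups $P_t$ and $P_t^*$ are adjoint with respect to $\nu$, so both preserve $\nu$. The kernel of $P_t$ with respect to $\nu$ is
$$p_t(x,y)=\frac{e^{-t|w|^2}G_V(t,x,y)}{u_w(x)u_{-w}(y)}.\tag{8}$$

**Step 2: concentration.** For $a\in\mathbb R^d$ we have $u_w e_a\le c^2u_{w+a}$ and $u_{w+a}\le c^2u_we_a$. By (7) for $w+a$,
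$$\int p_t(x,y)\,e^{a\cdot(y-x-2tw)}\,\nu(dy)\le c^4e^{t|a|^2}\quad\text{for a.e. }x.$$
Take for $a$ the coordinate vectors and their negatives, and apply Chebyshev's inequality. Do the same for $-w$. We obtain a constant $R>1$ such that, for $0<t\le3$ and almost every $z$,
$$P_t\big(z,B(z+2tw,R-1)\big)\ge\tfrac12,\qquad P^*_t\big(z,B(z-2tw,R-1)\big)\ge\tfrac12.\tag{9}$$

**Step 3: an energy identity.** Let $f\ge0$ be bounded and in $L^2(u_w^2dx)$. Let $B$ be a ball, and let $\Phi$ be smooth and convex on $[0,\infty)$. We claim that
$$\int_B\big[P_t\Phi(f)-\Phi(P_tf)\big]d\nu=\int_0^t\!\!\int(P_s^*1_B)\,\Phi''(P_{t-s}f)\,|\nabla P_{t-s}f|^2\,d\nu\,ds.\tag{10}$$

Since $P_t1=1$, we may assume $\Phi(0)=0$. Put $\psi=1_Bu_{-w}/u_w$, $v=P_{t-s}f$ and
$$J(s)=\int(P_s\psi)\,\Phi(v)\,u_w^2dx.$$
The function $J$ is continuous on $[0,t]$, and the left side of (10) equals $J(t)-J(0)$. For $0<s<t$, the functions $P_s\psi$ and $v$ are bounded and lie in the domain of the generator. The chain and product rules give
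$$J'(s)=-\mathcal E_w(P_s\psi,\Phi(v))+\mathcal E_w(v,\Phi'(v)P_s\psi)=\int(P_s\psi)\,\Phi''(v)|\nabla v|^2u_w^2dx .$$
Finally, $(P_s\psi)u_w^2dx=(P_s^*1_B)\,d\nu$ by the definitions. This proves (10).

**Step 4: the upper bound.** Let $f\ge0$ be bounded and compactly supported, with $\int f\,d\nu=1$. Put $N(t)=\int(P_tf)^2d\nu$. Take $\Phi(r)=r^2$ in (10) and let $B\uparrow\mathbb R^d$. This shows that $N$ is absolutely continuous and
$$N'(t)=-2\int|\nabla P_tf|^2d\nu\quad\text{for a.e. }t.$$

Nash's inequality $\|v\|_2^{2+4/d}\le C\|\nabla v\|_2^2\|v\|_1^{4/d}$ holds for $\nu$, because $\nu$ is comparable with Lebesgue measure. Since $\int P_tf\,d\nu=1$, we get $N'\le-C^{-1}N^{1+2/d}$, and so $N(t)\le Ct^{-d/2}$.

Thus $\|P_t\|_{L^1(\nu)\to L^2(\nu)}\le Ct^{-d/4}$, and the same holds for $P_t^*$. By duality and the semigroup property, there is a constant $M$ such that
$$p_t\le Mt^{-d/2}\quad\text{a.e.}\tag{11}$$

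**Step 5: the lower bound.** Given $x_0,y_0\in\mathbb R^d$, choose $w=(y_0-x_0)/6$. Let $f^*$ and $f$ be bounded probability densities with respect to $\nu$, supported in $B(x_0,1)$ and $B(y_0,1)$ respectively. For $1\le s\le2$ put
$$\rho_s=P_s^*f^*,\qquad v_s=P_{3-s}f,\qquad B_s=B(x_0+2sw,R).$$
By (11), (9) and duality,
$$0\le\rho_s,v_s\le M,\qquad\int_{B_s}\rho_s\,d\nu\ge\frac12,\qquad\int_{B_s}v_s\,d\nu\ge\frac12.\tag{12}$$
Let $\delta=(4c^2|B(0,R)|)^{-1}$, so that $\delta\,\nu(B_s)\le\frac14$. Then (12) gives
$$\nu(B_s\cap\{v_s\ge\delta\})\ge\frac1{4M}.\tag{13}$$

Let $0<\varepsilon<\delta/2$. Apply (10) to the function $v_2$, with
$$t=1,\qquad B=B(x_0+2w,2R),\qquad \Phi(r)=\log\frac{M+\varepsilon}{r+\varepsilon}.$$
On $[0,M]$ we have $0\le\Phi\le\log(1+M/\varepsilon)$. By (9), $P^*_{s-1}1_B\ge\frac12$ almost everywhere on $B_s$. Therefore
$$\int_1^2\!\!\int_{B_s}|\nabla\log(v_s+\varepsilon)|^2\,dz\,ds\le C\log(1+M/\varepsilon).$$

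Choose $s\in[1,2]$ for which the inner integral satisfies the same bound, and put $\phi=\log(v_s+\varepsilon)$. The Poincaré inequality on a ball of radius $R$ gives
$$\iint_{B_s\times B_s}|\phi(z)-\phi(z')|^2\,dz\,dz'\le C\log(1+M/\varepsilon).$$
Restrict this integral to $v_s(z)\ge\delta$ and $v_s(z')\le\varepsilon$. Using (13), we obtain
$$\nu(B_s\cap\{v_s\le\varepsilon\})\le\frac{C\log(1+M/\varepsilon)}{\log^2(\delta/(2\varepsilon))}.$$

The right side tends to $0$ as $\varepsilon\to0$. Fix $\varepsilon=\varepsilon(c,d)$ so that it is at most $1/(4M)$. For the corresponding $s$, (12) yields
$$\int f^*P_3f\,d\nu=\int\rho_sv_s\,d\nu\ge\varepsilon\int_{B_s\cap\{v_s>\varepsilon\}}\rho_s\,d\nu\ge\frac\varepsilon4.$$
Since $f$ and $f^*$ were arbitrary, this and (11) give
$$\varepsilon/4\le p_3\le M\quad\text{a.e. on }B(x_0,1)\times B(y_0,1).\tag{14}$$

**Step 6: conclusion.** We have $g(t,x,y)e^{w\cdot(y-x)-t|w|^2}=g(t,x+2tw,y)$. By (8), the ratio $(G_V/g)(3,x,y)$ is therefore within a factor $c^2$ of
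$$\frac{p_3(x,y)}{g(3,x+6w,y)}.$$
On the set in (14) we have $|y-x-6w|\le2$, so this quotient is bounded above and below by positive constants. Countably many such sets cover $\mathbb R^{2d}$. This proves (A) at time $3$.

For every $r>0$, the potential $r^2V(r\,\cdot)$ satisfies (B) with the same $c$, using the solutions $u_{w/r}(r\,\cdot)$. By Brownian scaling, (A) holds at time $3r^2$ with the same constants. $\square$

## 5. Two examples

**Example 1: a positive potential that is neither small nor small at infinity.** In $\mathbb R^3$, let $U=\frac18|x|^{-2}1_{\{1<|x|<R\}}$. Hardy's inequality gives $\beta(U)\le\frac12$. The Newtonian potential of $U$ at the origin is $\frac18\log R$. Put
$$V(x)=\sum_{k\ge1}U(x-2^kLe_1).$$

The number $\beta(V)$ is the $L^2$ norm of $V^{1/2}(-\Delta)^{-1}V^{1/2}$. The diagonal blocks of this operator have norm at most $\frac12$. By Schur's test, the norm of the off-diagonal part tends to $0$ as $L\to\infty$. So for large $L$ we have $\beta(V)<1$, and the Newtonian potential of $V$ is bounded. In dimension three this bounds $K(V)$, and Theorem 2 gives (SG$_\infty$).

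However, $\|\Delta^{-1}(V1_{\{|x|>\rho\}})\|_\infty\ge\frac18\log R$ for every $\rho$, and $R$ can be arbitrarily large.

**Example 2: sharp estimates through cancellation.** Let $0\ne b\in C_c^\infty(\mathbb R)$ and $V=-(b'+b^2)$. For $w\ge0$, let $z$ solve
$$z'=-2w\sinh z-2b,$$
with $z=0$ to the left of the support of $b$. Since $|z|'\le-2w|\sinh z|+2|b|$, the solution is global and $w\int|\sinh z|\le\|b\|_1$. Put
$$u_w(x)=\exp\Big(wx+\int_{-\infty}^x\big(b+w(e^z-1)\big)\Big).$$

Differentiation gives $u_w''+Vu_w=w^2u_w$. Since $|e^z-1|\le2|\sinh z|$, we have $|\log u_w(x)-wx|\le3\|b\|_1$. Negative $w$ are handled by reflection. By Theorem 3 and continuity of $G_V$, (SG$_\infty$) holds with constants depending only on $\|b\|_1$. For nonzero potentials of constant sign this is impossible when $d\le2$ [BDS].

The kernel factorizes, so $V(x_1)$ satisfies (SG$_\infty$) in every $\mathbb R^d$. Both $V^+$ and $V^-$ are nonzero, because $V\neq0$ and $\int_{\mathbb R} Vu_0=0$. Recurrence in dimension one then gives
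$$\|S(V^+)\|_\infty=\|S(V^-)\|_\infty=\infty.$$

Finally, take $\varphi=u_0(x_1)\eta(x/r)$, where $\eta\in C_c^\infty$ equals $1$ near the origin. By (6), $Q_V(\varphi)=O(r^{d-2})$ as $r\to\infty$, while $\int|\nabla\varphi|^2\ge c'r^{d-1}$. Since $Q_V\ge0$, it follows that $\beta(V)=1$. Thus both conditions in Theorem 2(iii) fail, and the one-sided hypothesis of that theorem cannot be dropped.
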